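\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Spc}{\mathcal S}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\Univ}{\mathsf{\Omega}}
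\newcommand{\IFun}{\underline{\mathsf{Fun}}}
\newcommand{\IPSh}{\underline{\mathsf{PSh}}}
\newcommand{\IInd}{\underline{\mathsf{Ind}}}
\newcommand{\IFilt}{\mathsf{Filt}}
\newcommand{\Chat}{\widehat{\mathsf C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gp}{\mathrm{gpd}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Shv}{Sh}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator*{\colim}{colim}

\title{Accessibility without cocompleteness in internal higher category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a category internal to an $\infty$-topos $\BB$ is accessible if and only if it is a sheaf of accessible $\infty$-categories and accessible functors. These are also the categories of models of internal sketches, and the free cocompletions under $\I U$-filtered colimits for arbitrary doctrines $\I U$. This removes both cocompleteness and soundness from the comparison of internal and section-wise accessibility in Martini and Wolf's characterisation of presentable $\BB$-categories. We determine exactly for which $\BB$-regular cardinals $\kappa$ internal $\kappa$-filtered colimits reduce to constant ones. We also show that the sections of a $\kappa$-accessible $\BB$-category over $\kappa$-compact objects are $\kappa^+$-accessible, and that this bound is optimal.
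\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation and main results}
Let $\BB$ be an $\infty$-topos. A $\BB$-category is both a category object in $\BB$ and a sheaf of $\infty$-categories on $\BB$, so categorical notions have an internal and a section-wise reading. For accessibility, the internal reading is due to Martini and Wolf~\cite{MW}. They call a large $\BB$-category $\I D$ \emph{accessible} if it is the free cocompletion $\IInd^{\I U}(\I C)$ of a small $\BB$-category under $\I U$-filtered colimits, for some sound doctrine $\I U$. They call it \emph{section-wise accessible} if all the $\infty$-categories $\I D(A)$ and all the transition functors are accessible.

Their first main theorem~\cite[Theorem~2.4.2.5]{MW} shows that for \emph{cocomplete} $\I D$ both conditions are equivalent to presentability. Cocompleteness matters in their proof: it allows one to extend an internally filtered diagram to a larger one, whose shape receives a final functor from a constant $\BB$-category. Without it, one has to construct colimits of diagrams whose shapes may have no global objects, starting only from colimits in the individual $\infty$-categories $\I D(A)$. We show that this can be done over every $\infty$-topos.

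For a $\BB$-regular cardinal $\kappa$ (see \S~\ref{sec:recall}), we say that $\I D$ is \emph{$\kappa$-accessible} if one can take $\I U$ to be the doctrine of $\kappa$-small $\BB$-categories.

\begin{introthm}\label{thm:A}
The following conditions on a large $\BB$-category $\I D$ are equivalent:
\begin{enumerate}
\item $\I D$ is accessible;
\item $\I D\simeq\IInd^{\I U}(\I C)$ for a small $\BB$-category $\I C$ and a doctrine $\I U$ which need not be sound;
\item there is a regular cardinal $\lambda$ such that, for every regular $\kappa\gg\lambda$, the cardinal $\kappa$ is $\BB$-regular and $\I D$ is $\kappa$-accessible;
\item $\I D$ is equivalent to the $\BB$-category of models of a sketch (Definition~\ref{def:sketch});
\item $\I D$ is section-wise accessible.
\end{enumerate}
Moreover, a functor between accessible $\BB$-categories is accessible if and only if it is section-wise accessible.
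\end{introthm}

The condition on the transition functors in~(5) cannot be dropped, and neither can the smallness of $\I U$ in~(2) if there are no measurable cardinals (Remarks~\ref{rem:transition} and~\ref{rem:large}).

Theorem~\ref{thm:A} rests on a reduction of internal $\kappa$-filtered colimits to constant ones for large $\kappa$. One would like this reduction for every $\BB$-regular $\kappa$. That is false, and our second result gives the exact range. Call $\kappa$ a \emph{calibre} of $\BB$ if every chain of covers $(E_\alpha\to A)_{\alpha<\kappa}$, each refining the earlier ones, has a common refinement.

\begin{introthm}\label{thm:B}
Let $\kappa$ be a $\BB$-regular cardinal. The following are equivalent, where $A$ ranges over all $\kappa$-compact objects of $\BB$:
\begin{enumerate}
\item $\kappa$ is a calibre of $\BB$;
\item for every small $\BB_{/A}$-category $\I C$, the cocompletion $\IInd^\kappa(\I C)$ is generated by $\I C$ under constant $\kappa$-filtered colimits;
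\item every large $\BB_{/A}$-category with constant $\kappa$-filtered colimits has internal $\kappa$-filtered colimits;
\item a functor between large $\BB_{/A}$-categories with internal $\kappa$-filtered colimits preserves them as soon as it preserves the constant ones.
\end{enumerate}
These conditions hold for all sufficiently large $\BB$-regular $\kappa$. For every uncountable regular $\kappa$, they fail in some $\infty$-topos $\BB$ for which $\kappa$ is $\BB$-regular.
\end{introthm}

Our third result compares the indices of accessibility. If $\GG\subset\BB$ is a full subcategory, we say that $\I D$ is \emph{section-wise $\lambda$-accessible on $\GG$} if $\I D(G)$ is $\lambda$-accessible for all $G\in\GG$ and the transition functors along maps in $\GG$ preserve $\lambda$-filtered colimits and $\lambda$-compact objects. We write $\BB^\kappa$ for the $\kappa$-compact objects of $\BB$.

\begin{introthm}\label{thm:C}
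Let $\kappa$ be a $\BB$-regular cardinal and let $\I D$ be a large $\BB$-category.
\begin{enumerate}
\item If $\I D$ is $\kappa$-accessible, then it is section-wise $\kappa^+$-accessible on $\BB^\kappa$.
\item If $\I D$ is section-wise $\kappa$-accessible on $\BB^\kappa$ and $\kappa$ is a calibre of $\BB$, then $\I D$ is $\kappa$-accessible.
\end{enumerate}
For every uncountable regular $\kappa$, there are examples showing that $\kappa^+$ cannot be lowered in~(1) and that the hypothesis on $\kappa$ cannot be omitted in~(2).
\end{introthm}

\subsection*{Applications}
Theorem~\ref{thm:A} transports the standard theory of accessible $\infty$-categories to any base. Accessible $\BB$-categories are closed under limits along accessible functors, under functor categories and under direct images along arbitrary geometric morphisms. Adjoint functors between them are accessible, and a small $\BB$-category is accessible precisely if its sections are idempotent complete (Corollary~\ref{cor:closure}). We also obtain further characterisations of presentability, in one of which completeness replaces cocompleteness (Corollary~\ref{cor:presentable}).

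\subsection*{Other related work}
Accessibility relative to a doctrine is due to Ad\'amek, Borceux, Lack and Rosick\'y~\cite{ABLR}, and to Rezk~\cite{Rezk} for $\infty$-categories. For ordinary categories, the description by sketches is Lair's theorem~\cite{Lair} and the limit theorem is due to Makkai and Par\'e~\cite{MP}. Over presheaf $\infty$-topoi on orbital $\infty$-categories, filteredness, accessibility and presentability were studied in fibrewise terms by Shah~\cite{Shah} and Hilman~\cite{Hil}.

The jump from $\kappa$ to $\kappa^+$ has a precedent in categories of diagrams. Henry~\cite{Hen} showed that $\Ind_\kappa$ need not commute with $\kappa$-small functor categories, and results of Positselski~\cite{Pos}, going back to Ulmer, show that passing to $\kappa^+$ repairs this. The proof of Proposition~\ref{prop:basic} is a chain argument of the same classical kind. Construction~\ref{con:J} and Example~\ref{ex:successor} are relatives of Henry's categories $I^{(\kappa)}$. Calibres resemble the conditions on towers of covers studied by Bhatt and Scholze~\cite{BS} and by Kerz~\cite{Kerz}, but the maps between the members of our chains need not be covers.

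\section{Background on $\BB$-categories}

In this section we fix notation and state the results of~\cite{MW} that we use. For the underlying theory of $\BB$-categories we refer to~\cite{Mar,MWc} and to the summary in~\cite[Chapter~1]{MW}.

\subsection{Conventions and notation}
An object of $\I D$ \emph{in context} $A\in\BB$ is an object of $\I D(A)$. A \emph{cover} is an effective epimorphism. Full subcategories of $\BB$-categories are subsheaves, so membership in them can be checked after passing to a cover of the context. We often suppress pullbacks to a further context from the notation. We write $\kappa\gg\lambda$ if $\kappa_0^{\lambda_0}<\kappa$ for all $\kappa_0<\kappa$ and $\lambda_0<\lambda$.

We denote the universe of $\BB$-groupoids by $\Univ$ and the Yoneda embedding by $h\colon\I C\to\IPSh(\I C)$. A presheaf $F$ has an associated right fibration $\I C_{/F}\to\I C$ and is the colimit of $h$ restricted to $\I C_{/F}$. It extends to a cocontinuous functor
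\[
\Phi_F\colon\IFun(\I C,\Univ)\to\Univ,\qquad \Phi_F(X)\simeq\colim_{\I C_{/F}}X
\]
\cite[Lemma~2.3.4.3]{MW}. The expression $\Phi_F(X)$ is also cocontinuous in $F$, and $\Phi_{h(c)}$ is evaluation at $c$.

We say that $\I D$ has \emph{constant $\kappa$-filtered colimits} if each $\I D(A)$ has $\kappa$-filtered colimits and the transition functors preserve them. This is cocompleteness with respect to the internal class of locally constant $\BB$-categories with $\kappa$-filtered values, and the corresponding cocontinuity is section-wise preservation of $\kappa$-filtered colimits~\cite[Proposition~5.4.5]{MWc}.

\begin{remark}\label{rem:dense}
If $\GG\subset\BB$ is a small dense full subcategory, then $\I D(A)\simeq\lim_{G\in(\GG_{/A})^\op}\I D(G)$. Hence the existence and the preservation of constant $\kappa$-filtered colimits can be checked on the objects and maps of $\GG$.
\end{remark}

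\subsection{Doctrines and cardinals}\label{sec:recall}
An \emph{internal class} is a full subcategory $\I U$ of the $\BB$-category of small $\BB$-categories. It is a \emph{doctrine} if it is small. A small $\BB$-category $\I J$ is \emph{$\I U$-filtered} if $\colim\colon\IFun(\I J,\Univ)\to\Univ$ is $\I U$-continuous. These form an internal class $\IFilt_{\I U}$, and $\IInd^{\I U}(\I C)$ is the closure of $\I C$ under $\IFilt_{\I U}$-colimits in $\IPSh(\I C)$. An object $d$ is \emph{$\I U$-compact} if $\map(d,-)$ is $\IFilt_{\I U}$-cocontinuous.

If $\I J$ is $\I U$-filtered, then for every diagram $d\colon\I I^\op\to\I J$ with $\I I$ in $\I U$, in any context, the category of cocones satisfies
\begin{equation}\label{eq:weak}
(\I J_{d/})^\gp\simeq1\tag{$\ast$}
\end{equation}
\cite[Corollary~2.1.2.6]{MW}. In particular, $d$ has a cocone locally. The class $\I U$ is \emph{sound} if, in every context, this property characterises $\I U$-filteredness. A functor is \emph{accessible} if, for some sound doctrine $\I U$, it is a $\IFilt_{\I U}$-cocontinuous functor between $\IFilt_{\I U}$-cocomplete $\BB$-categories.

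\begin{proposition}\label{prop:doctrines}
Let $\I U$ be an internal class and let $F$ be a presheaf, in any context, on a small $\BB$-category~$\I C$.
\begin{enumerate}
\item $F$ lies in $\IInd^{\I U}(\I C)$ if and only if $\I C_{/F}$ is $\I U$-filtered \cite[Proposition~2.3.1.4, Remark~2.1.1.7]{MW}.
\item If $\I U$ is sound, this holds if and only if $\Phi_F$ is $\I U$-continuous \cite[Proposition~2.3.4.6]{MW}.
\item If $\I U$ is sound and $\I C$ is $\op(\I U)$-cocomplete, it holds if and only if $F$ is $\I U$-continuous, and then $\I C_{/F}$ is $\op(\I U)$-cocomplete \cite[Proposition~2.4.5.5 and its proof]{MW}.
\item If $\I U$ is a sound doctrine, a locally small and $\IFilt_{\I U}$-cocomplete $\BB$-category is of the form $\IInd^{\I U}(\I C)$ whenever it is generated under $\IFilt_{\I U}$-colimits by a small full subcategory of $\I U$-compact objects \cite[Proposition~2.3.3.2]{MW}.
\end{enumerate}
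\end{proposition}

An uncountable regular cardinal $\kappa$ is \emph{$\BB$-regular} if $\BB$ is $\kappa$-accessible and $\BB^\kappa$ is closed under finite limits and subobjects. We then write $\I U_\kappa$ for the internal class of $\kappa$-small $\BB$-categories. Over a $\kappa$-compact object, it consists of those $\I I$ for which $\I I_0$ and $\I I_1$ are $\kappa$-compact~\cite[Proposition~2.2.2.8]{MW}, so $\op(\I U_\kappa)=\I U_\kappa$. We put $\IInd^\kappa=\IInd^{\I U_\kappa}$ and refer to $\IFilt_{\I U_\kappa}$-colimits as \emph{internal $\kappa$-filtered colimits}.

\begin{proposition}\label{prop:cardinals}
There is a regular cardinal $\lambda$ such that every regular $\kappa\gg\lambda$ is $\BB$-regular, and every doctrine is contained in some $\I U_\kappa$ \cite[Remarks~2.2.2.5 and~2.2.2.22]{MW}. For $\BB$-regular $\kappa$, the following hold.
\begin{enumerate}
\item $\I U_\kappa$ is a sound doctrine. If $A$ is $\kappa$-compact, then $\kappa$ is $\BB_{/A}$-regular and $\I U_\kappa$ pulls back to the corresponding doctrine of $\BB_{/A}$ \cite[2.2.2.2, 2.2.2.6, 2.2.2.18, 2.2.2.21]{MW}.
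\item The constant $\BB$-category on a $\kappa$-filtered $\infty$-category is $\I U_\kappa$-filtered \cite[Lemma~2.2.2.19]{MW}.
\item If $\I J$ is $\I U_\kappa$-cocomplete, the canonical functor from the constant $\BB$-category on $\I J(1)$ to $\I J$ is final \cite[Lemma~2.2.2.20]{MW}.
\item For small $\I C$, the full subcategory $\Chat\subset\IPSh(\I C)$ of $\I U_\kappa$-compact objects is small, contains $\I C$, and is closed under $\I U_\kappa$-colimits and retracts \cite[Propositions~2.1.5.4, 2.1.5.8 and~2.1.5.10]{MW}.
\end{enumerate}
\end{proposition}

By~(1), we may replace $\BB$ by $\BB_{/A}$ whenever $A$ is $\kappa$-compact.

\begin{remark}\label{rem:noetherian}
Let $\kappa$ be $\BB$-regular and let $A\in\BB^\kappa$. The union of a $\kappa$-filtered family of subobjects of $A$ is $\kappa$-compact, so it is a member of the family. Applying this to the images of the $\kappa$-compact objects over $E$, we see that every cover $E\to A$ is refined by a cover with $\kappa$-compact domain.
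\end{remark}

\section{Internal and constant filtered colimits}

This section is devoted to Theorem~\ref{thm:B}. In \S~\ref{sec:basic} we build the objects of $\IInd^\kappa(\I C)$ from chains of length $\kappa$. In \S~\ref{sec:calibres} we use this to prove that being a calibre is sufficient, and in \S~\ref{sec:necessity} we prove that it is necessary. Unless stated otherwise, $\kappa$ is a $\BB$-regular cardinal.

\subsection{Basic presheaves}\label{sec:basic}
Fix a small $\BB$-category $\I C$ and a $\kappa$-compact object $A\in\BB$. The term \emph{$\kappa$-compact presheaf} refers to $\kappa$-compactness in the $\infty$-category $\IPSh(\I C)(A)$.

\begin{definition}
An object of $\IInd^\kappa(\I C)(A)$ is \emph{basic} if it is the colimit of a chain $(K_\alpha)_{\alpha<\kappa}$ of $\kappa$-compact presheaves. The $K_\alpha$ are not required to lie in $\IInd^\kappa(\I C)$.
\end{definition}

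\begin{proposition}\label{prop:basic}
Every object of $\IInd^\kappa(\I C)(A)$ is a $\kappa^+$-filtered colimit of basic objects.
\end{proposition}

We prepare the proof with three lemmas, of which the first is standard.

\begin{lemma}\label{lem:factor}
Let $\PP$ be a $\lambda$-compactly generated $\infty$-category and let $\EE\subset\PP^\lambda$ be a full subcategory. An object $F\in\PP$ is a $\lambda$-filtered colimit of objects of $\EE$ if and only if every map from a $\lambda$-compact object to $F$ factors through an object of $\EE$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, every object of the $\lambda$-filtered $\infty$-category $(\PP^\lambda)_{/F}$ maps to an object of the full subcategory $\EE_{/F}$. Hence $\EE_{/F}$ is $\lambda$-filtered and its inclusion is final.
\end{proof}

\begin{lemma}\label{lem:compact}
The $\infty$-category $\IPSh(\I C)(A)$ is $\kappa$-compactly generated, and its representables are $\kappa$-compact. The $\kappa$-compact presheaves are $\I U_\kappa$-compact. They are preserved by the transition functors between $\kappa$-compact contexts and by left Kan extension along functors of small $\BB$-categories.
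\end{lemma}
\begin{proof}
Let $s\colon B\to A$ be a map in $\BB^\kappa$ and let $c\in\I C(B)$. The presheaf $s_!h(c)$ corepresents the functor sending $F$ to the global sections of $F(c)\in\BB_{/B}$. These functors preserve $\kappa$-filtered colimits and are jointly conservative. This proves the first assertion, and shows that the $\kappa$-compact presheaves form the closure of the $s_!h(c)$ under $\kappa$-small colimits and retracts. As $s_!$ is a $\I U_\kappa$-colimit, they are $\I U_\kappa$-compact by Proposition~\ref{prop:cardinals}(4). Left Kan extension preserves presheaves of the form $s_!h(c)$. So do the transition functors, by base change and because $\BB^\kappa$ is closed under pullbacks. Both kinds of functor preserve colimits, which gives the last assertion.
\end{proof}

Let $i\colon\I C\to\Chat$ be the inclusion from Proposition~\ref{prop:cardinals}(4). It induces a fully faithful and cocontinuous functor $i_!\colon\IPSh(\I C)\to\IPSh(\Chat)$. This yields a criterion for membership in $\IInd^\kappa(\I C)$ that involves no covers.

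\begin{lemma}\label{lem:criterion}
For $F\in\IPSh(\I C)(A)$, the following are equivalent:
\begin{enumerate}
\item $F$ lies in $\IInd^\kappa(\I C)$;
\item $i_!F$ lies in $\IInd^\kappa(\Chat)$;
\item for every map $K\to F$ from a $\kappa$-compact presheaf, $i_!K\to i_!F$ factors through $h(x)$ for some $x\in\Chat(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $A=1$. Since $i_!$ is cocontinuous and preserves representables, (1) implies~(2). For the converse, the functor $\I C_{/F}\to\Chat_{/i_!F}$ is final~\cite[Proposition~3.3.1]{MWc}, so $\Phi_{i_!F}\simeq\Phi_F\circ i^*$. The right Kan extension $i_*$ is continuous and satisfies $i^*i_*\simeq\mathrm{id}$. Thus $\Phi_F\simeq\Phi_{i_!F}\circ i_*$ is $\I U_\kappa$-continuous whenever $\Phi_{i_!F}$ is, and Proposition~\ref{prop:doctrines}(2) applies.

Next, a presheaf $M$ on $\Chat$ lies in $\IInd^\kappa(\Chat)(1)$ if and only if it is a $\kappa$-filtered colimit of representables in $\IPSh(\Chat)(1)$. Sufficiency follows from Proposition~\ref{prop:cardinals}(2). For necessity, $\I J=\Chat_{/M}$ is $\I U_\kappa$-cocomplete by Proposition~\ref{prop:doctrines}(3). So $\I J(1)$ is $\kappa$-filtered, and $M\simeq\colim_{\I J}h\simeq\colim_{\I J(1)}h$ by Proposition~\ref{prop:cardinals}(3).

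By Lemma~\ref{lem:factor}, condition~(2) therefore says that every map from a $\kappa$-compact presheaf to $i_!F$ factors through a representable. This is equivalent to~(3), since $i_!F$ is the $\kappa$-filtered colimit of the $\kappa$-compact presheaves $i_!K$ occurring there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Let $F\in\IInd^\kappa(\I C)(A)$. Call a map $K\to K'$ of $\kappa$-compact presheaves \emph{good} if its image under $i_!$ factors through a representable.

Every map $K\to F$ from a $\kappa$-compact presheaf factors as a good map $K\to K'$ followed by a map $K'\to F$. Indeed, Lemma~\ref{lem:criterion} gives a factorisation $i_!K\to h(x)\to i_!F$. Write $F$, as an object under $K$, as a $\kappa$-filtered colimit of $\kappa$-compact presheaves $K'$. As $h(x)$ is $\kappa$-compact under $i_!K$, the map $h(x)\to i_!F$ factors under $i_!K$ through some $i_!K'$.

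The $\infty$-category $\IPSh(\I C)(A)$ is $\kappa^+$-compactly generated, and basic objects are $\kappa^+$-compact in it. By Lemma~\ref{lem:factor}, it suffices to factor a map $P\to F$ with $\kappa^+$-compact domain through a basic object. Now $P$ is a retract of a colimit of $\kappa$-compact presheaves indexed by a simplicial set with at most $\kappa$ simplices. This simplicial set is the union of a chain of length $\kappa$ of $\kappa$-small simplicial subsets. By~\cite[Corollary~4.2.3.10]{HTT}, we may thus assume that $P=\colim_{\alpha<\kappa}P_\alpha$ with each $P_\alpha$ being $\kappa$-compact.

We recursively construct a chain $(K_\alpha)_{\alpha<\kappa}$ of $\kappa$-compact presheaves and a map of chains $P_\bullet\to K_\bullet$ over $F$. To extend these data to the stage $\alpha$, we must give a map over $F$ from
\[
L_\alpha=P_\alpha\sqcup_{\colim_{\beta<\alpha}P_\beta}\colim_{\beta<\alpha}K_\beta
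\]
to $K_\alpha$. The presheaf $L_\alpha$ is $\kappa$-compact, so we can choose this map to be good.

Put $K=\colim_\alpha K_\alpha$. Then $P\to F$ factors through $K$. Each map $K_\alpha\to K_{\alpha+1}$ is good, and every map from a $\kappa$-compact presheaf to $K$ factors through some $K_\alpha$. By Lemma~\ref{lem:criterion}, the presheaf $K$ lies in $\IInd^\kappa(\I C)$ and is therefore basic.
\end{proof}

\subsection{Calibres}\label{sec:calibres}

\begin{definition}
Let $\kappa$ be a regular cardinal. A \emph{$\kappa$-chain of covers} of $A\in\BB$ is a family of covers $(E_\alpha\to A)_{\alpha<\kappa}$ such that a map $E_\beta\to E_\alpha$ over $A$ exists whenever $\alpha\le\beta$. A \emph{common refinement} is a cover $E\to A$ that factors through every $E_\alpha$. We say that $\kappa$ is a \emph{calibre} of $\BB$ if every $\kappa$-chain of covers of every object has a common refinement.
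\end{definition}

It suffices to check this for $A$ in a family of objects by which every object of $\BB$ can be covered: pull the chain back to the members of a covering family and take the coproduct of the common refinements.

\begin{lemma}\label{lem:large}
Let $\GG\subset\BB$ be a full subcategory such that every object of $\BB$ is covered by a coproduct of objects of $\GG$. If $\kappa$ is regular and the homotopy category of $\GG$ has fewer than $\kappa$ morphisms, then $\kappa$ is a calibre of $\BB$. In particular, all sufficiently large regular cardinals are calibres.
\end{lemma}
\begin{proof}
Let $(E_\alpha)$ be a $\kappa$-chain of covers of $A\in\GG$. For each homotopy class of maps $G\to A$ in $\GG$ that fails to factor through some $E_\alpha$, choose such an $\alpha$. These ordinals have an upper bound $\beta<\kappa$. A map $G\to A$ in $\GG$ that factors through $E_\beta$ then factors through every $E_\alpha$. So any cover of $E_\beta$ by a coproduct of objects of $\GG$ is a common refinement.
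\end{proof}

\begin{proposition}\label{prop:sufficient}
In Theorem~\ref{thm:B}, condition~(1) implies~(2), and~(2) implies both~(3) and~(4).
\end{proposition}
\begin{proof}
Assume~(1). Slices of $\BB$ inherit this condition, so it suffices to treat a $\BB$-category $\I C$. Let $\I P\subset\IInd^\kappa(\I C)$ be the closure of $\I C$ under constant $\kappa$-filtered colimits. By Proposition~\ref{prop:basic}, we need to show that $\I P$ contains every basic object $F=\colim_\alpha K_\alpha$ in a $\kappa$-compact context $A$.

The $\BB_{/A}$-category $\I J=\I C_{/F}$ is $\I U_\kappa$-filtered and $K_\alpha$ is $\I U_\kappa$-compact. In $\BB_{/A}$ we therefore have
\[
\map(K_\alpha,F)\simeq\colim_{\I J}\map(K_\alpha,h(-))\simeq\I Q_\alpha^\gp,
\]
where $\I Q_\alpha\to\I J$ is the left fibration whose objects are the composable pairs $K_\alpha\to h(c)\to F$ \cite[Proposition~4.4.1]{MWc}. Let $E_\alpha\to A$ be the pullback of the cover $(\I Q_\alpha)_0\to\I Q_\alpha^\gp$ along the section given by the structure map $K_\alpha\to F$. A map $s\colon B\to A$ factors through $E_\alpha$ precisely if $s^*K_\alpha\to s^*F$ factors through a representable. It follows that $(E_\alpha)$ is a $\kappa$-chain of covers. Let $E$ be a common refinement.

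Suppose that $B$ is $\kappa$-compact and that $s\colon B\to A$ factors through $E$. Every map from a $\kappa$-compact presheaf to $s^*F$ factors through some $s^*K_\alpha$, and hence through a representable. By Lemma~\ref{lem:factor}, $s^*F$ lies in $\I P(B)$. Such maps $s$ cover $A$, so $F$ lies in $\I P(A)$. This proves~(2).

Now assume~(2). Existence and preservation of colimits are local conditions~\cite[Remark~5.2.3]{MWc}. After passing to a slice over a $\kappa$-compact object, it is therefore enough to consider a diagram $d\colon\I J\to\I D$, where $\I J$ is a $\I U_\kappa$-filtered $\BB$-category and $\I D$ has constant $\kappa$-filtered colimits. By~(2), the free cocompletion $\I P$ of $\I J$ under constant $\kappa$-filtered colimits is $\IInd^\kappa(\I J)$, so it contains the final presheaf $1$.

Let $g\colon\I P\to\I D$ preserve constant $\kappa$-filtered colimits. By~\cite[Theorem~7.1.13]{MWc}, $g$ is the left Kan extension of $gh$ along $h$. Restriction thus identifies cocones under $g$ with cocones under $gh$. As $1$ is final in $\I P$, it follows that $g$ carries the cocone $h\to\diag(1)$ to a colimit cocone. The same theorem provides such a $g$ with $gh\simeq d$, which proves~(3). If $f\colon\I D\to\I E$ preserves constant $\kappa$-filtered colimits, the argument applies to $fg$ as well, so $f$ preserves the colimit of $d$. This proves~(4).
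\end{proof}

\subsection{The $\BB$-category of a chain of covers}\label{sec:necessity}
To prove the remaining implications, we encode a $\kappa$-chain $(E_\alpha)$ of covers of $1\in\BB$ in a filtered $\BB$-category. Repeating each member $\omega$ times changes neither the length of the chain nor its common refinements. We may therefore assume that $E_{\alpha+1}=E_\alpha$ for all $\alpha$. Let $W\subset1$ be the image of $\prod_\alpha E_\alpha\to1$. The chain has a common refinement if and only if $W=1$.

\begin{construction}\label{con:J}
Define a simplicial object $\I J$ in $\BB$ by
\[
\I J_n=\coprod_{\alpha_0\le\dots\le\alpha_n<\kappa}\ \prod_{\alpha\in\{\alpha_0,\dots,\alpha_n\}}E_\alpha ,
\]
with structure maps given by projections. The Segal conditions hold because the sets $\{\alpha_0,\dots,\alpha_k\}$ and $\{\alpha_k,\dots,\alpha_n\}$ meet exactly in $\alpha_k$. There is a map $\deg$ from $\I J$ to the constant $\BB$-category on the poset $\kappa$, whose fibre over $\alpha$ is the $\BB$-groupoid $E_\alpha$. Equivalences in $\I J$ lie in these fibres, so $\I J$ is univalent and hence a $\BB$-category.

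An object $x$ in context $B$ decomposes $B$ into summands $\{\deg x=\alpha\}$. The mapping groupoid $\map_{\I J}(x,y)$ is final where $\deg x<\deg y$ and initial where $\deg x>\deg y$. Morphisms that preserve the degree are equivalences.
\end{construction}

\begin{lemma}\label{lem:Jfiltered}
The $\BB$-category $\I J$ is $\I U_\kappa$-filtered.
\end{lemma}
\begin{proof}
Let $K_\alpha\subset1$ be the subterminal presheaf on $\I J$ supported on the objects of degree less than $\alpha$, so that $1\simeq\colim_\alpha K_\alpha$. In context $E_\alpha$ there is a tautological object $e$ of degree $\alpha$. The presheaf $h(e)$ is final in degrees below $\alpha$ and initial in degrees above $\alpha$. Hence, over $E_\alpha$, the map $K_\alpha\to K_{\alpha+1}$ factors through $h(e)$.

Let $X$ be a diagram in $\IFun(\I J,\Univ)$ with shape in $\I U_\kappa$, in any context. For a presheaf $F$, consider the comparison map
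\[
\theta_F\colon\Phi_F(\lim X)\to\lim\Phi_F(X).
\]
It is an equivalence if $F$ is representable, and $F\mapsto\theta_F$ preserves constant $\kappa$-filtered colimits by Proposition~\ref{prop:cardinals}(2).

Fix $\beta<\kappa$. Over $E_\beta=E_{\beta+1}=\cdots$, every transition map in the sequence $(\theta_{K_{\beta+n}})_{n<\omega}$ factors, in the arrow category, through an invertible arrow. The colimit $\vartheta_\beta=\colim_{\alpha<\beta+\omega}\theta_{K_\alpha}$ is thus an equivalence over the cover $E_\beta$, and so it is an equivalence. Consequently
\[
\theta_1\simeq\colim_{\alpha<\kappa}\theta_{K_\alpha}\simeq\colim_{\beta<\kappa}\vartheta_\beta
\]
is an equivalence. Since $\Phi_1=\colim_{\I J}$, this is the claim.
\end{proof}

\begin{lemma}\label{lem:IndJ}
Let $B$ be $\kappa$-compact and let $F\in\IInd^\kappa(\I J)(B)$. There is a decomposition $B=B'\sqcup B''$ such that $F$ is representable over $B'$ and final over $B''$.
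\end{lemma}
\begin{proof}
The $\BB_{/B}$-category $\I I=\I J_{/F}$ is $\I U_\kappa$-filtered, and its objects inherit a degree from $\I J$. Let $V_\alpha\subset B$ be the image of the part of $\I I_0$ of degree at least $\alpha$. By Remark~\ref{rem:noetherian}, there is a $\kappa$-compact object $M_\alpha$ that maps to this part and covers $V_\alpha$. We view $M_\alpha\to\I I$ as a diagram indexed by a $\kappa$-small groupoid. By~\eqref{eq:weak} it locally has a cocone, and the vertex $x$ of any such cocone satisfies
\[
\{\deg x\ge\alpha\}=V_\alpha
\]
in its context. So $V_\alpha$ is locally complemented, and therefore complemented. By Remark~\ref{rem:noetherian}, the increasing chain of complements is constant from some $\beta<\kappa$ on. Put $B''=V_\beta$ and let $B'$ be its complement.

Over $B'$, choose locally a cocone with vertex $x$ under $\coprod_{\alpha<\beta}M_\alpha\to\I I$. The displayed equality now holds for all $\alpha$, both sides being empty for $\alpha\ge\beta$. Thus no object of $\I I$ has larger degree than $x$. As $\I I\to\I J$ is conservative, every morphism out of $x$ is an equivalence, so $\I I_{x/}\simeq1$. For any object $y$ in any further context, the category of cocones under the pair $(x,y)$ is then
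\[
\I I_{x/}\times_{\I I}\I I_{y/}\simeq\map_{\I I}(y,x).
\]
This groupoid is final by~\eqref{eq:weak}. Hence $x$ is a final object of $\I I$, and $F$ is representable over $B'$.

Over $B''$, let $y$ be an object of $\I J$ of degree $\alpha$ in some further context. Locally there is an object $x$ of $\I I$ of degree greater than $\alpha$. The functor $\I I_{x/}\to\I I$ is final, by~\eqref{eq:weak} for pairs and Quillen's theorem~A \cite[Corollary~4.4.8]{Mar}. The restriction of $\map_{\I J}(y,-)$ to $\I I_{x/}$ is constant with value $1$. So, locally,
\[
F(y)\simeq\colim_{\I I}\map_{\I J}(y,-)\simeq(\I I_{x/})^\gp\simeq1.\qedhere
\]
\end{proof}

For an object $F$ of $\IInd^\kappa(\I J)$ in context $B$, let $T(F)\subset B$ be the largest subobject over which $F$ is final. Its formation commutes with pullback: by Lemma~\ref{lem:IndJ}, it suffices to note that a map $1\to h(x)$ can exist only in the initial context. Indeed, over $\{\deg x=\alpha\}\times E_{\alpha+1}$, evaluating such a map at the tautological object of degree $\alpha+1$ gives a map $1\to\varnothing$. The same observation shows that $T(F)$ is the summand $B''$ of the lemma, and that $T(F)\subset T(F')$ whenever there is a map $F\to F'$. We obtain a functor
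\[
f\colon\IInd^\kappa(\I J)\to\I{Sub}_\BB,\qquad f(F)=T(F)\cup(W\times B),
\]
to the cocomplete $\BB$-poset of subterminal objects.

\begin{lemma}\label{lem:f}
The functor $f$ preserves constant $\kappa$-filtered colimits.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:dense}, it suffices to consider a $\kappa$-filtered colimit $F=\colim_jF_j$ in a $\kappa$-compact context $B$. By Remark~\ref{rem:noetherian}, the union $T$ of the summands $T(F_j)$ is one of them. We must show that the complement of $T$ in $T(F)$ maps to $W$. Replacing $B$ by this complement, we may assume that $F$ is final and that each $F_j=h(x_j)$ is representable.

Fix $\alpha<\kappa$. Evaluating $\colim_jh(x_j)\simeq1$ at the tautological object of degree $\alpha$ shows that the subobjects $\{\deg x_j\ge\alpha\}$ have union $B$. By Remark~\ref{rem:noetherian}, one of them equals $B$. The corresponding $x_j$ is a map $B\to\coprod_{\beta\ge\alpha}E_\beta$, so $B$ maps to $E_\alpha$. As this holds for all $\alpha$, the object $B$ maps to $W$.
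\end{proof}

\begin{example}\label{ex:cofinite}
Let $\kappa$ be any uncountable regular cardinal, let $X$ be the set $\kappa$ with the cofinite topology, and let $\BB=\Shv(X)$. The covers
\[
E_\alpha=\coprod_{\beta\ge\alpha}(X\setminus\{\beta\})\to X
\]
form a $\kappa$-chain. A non-empty open set is connected and has finite complement, so it does not map to $E_\alpha$ for large $\alpha$. Hence $W=\varnothing$, and $\kappa$ is not a calibre.

Nevertheless $\kappa$ is $\BB$-regular. Let $\mathcal O$ be the poset of open sets. Since $X$ is noetherian, sheaves are closed under filtered colimits in $\PSh(\mathcal O)$ \cite[Theorem~7.3.5.2]{HTT}. So $\BB$ is compactly generated by the open sets, and $\BB^\kappa$ consists of the retracts of $\kappa$-small colimits of open sets. This class is closed under subobjects, because colimits are universal and subobjects of open sets are open sets. It contains the final object.

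It remains to treat pullbacks. A cospan in $\BB^\kappa$ is a retract of the sheafification of a cospan of $\kappa$-compact objects of $\PSh(\mathcal O)$ \cite[Propositions~5.3.4.13 and~5.3.5.15]{HTT}. The latter is left Kan extended from a cospan of $\kappa$-compact objects of $\PSh(\mathcal O')$, where $\mathcal O'\subset\mathcal O$ is a $\kappa$-small subposet closed under finite meets. In $\PSh(\mathcal O')$, the $\kappa$-compact objects are those with $\kappa$-small values, and these are closed under pullbacks. The claim follows, since this left Kan extension and sheafification are both left exact and preserve $\kappa$-compact objects.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of Proposition~\ref{prop:sufficient}, we have to show that each of~(2), (3) and~(4) implies~(1). It suffices to refine $\kappa$-chains of covers of a $\kappa$-compact object $A$, and we may assume $A=1$. With the notation above, we need to show $W=1$.

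Let $\I D\subset\IInd^\kappa(\I J)$ be the full subcategory of those $F$, in context $B$, for which $T(F)\subset W\times B$. It contains $\I J$ and is closed under constant $\kappa$-filtered colimits by Lemma~\ref{lem:f}. By Lemma~\ref{lem:Jfiltered}, the final presheaf $1\simeq\colim_{\I J}h$ lies in $\IInd^\kappa(\I J)$.

If~(2) holds, then the final presheaf lies in $\I D$, so $W=1$. If~(3) holds, then $h\colon\I J\to\I D$ has a colimit $F$. Its cocone gives a map of presheaves $1\to F$, so $1=T(1)\subset T(F)\subset W$. If~(4) holds, then $1=f(1)=\colim_{\I J}fh\subset W$, because $fh$ is constant with value $W$.

The last two assertions of the theorem are Lemma~\ref{lem:large} and Example~\ref{ex:cofinite}.
\end{proof}

\section{Accessible $\BB$-categories}

We now turn to accessibility. We prove Theorem~\ref{thm:C} in \S~\ref{sec:index}, treat doctrines that are not sound in \S~\ref{sec:unsound} and sketches in \S~\ref{sec:sketches}, and deduce Theorem~\ref{thm:A} in \S~\ref{sec:main}.

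\subsection{The index of accessibility}\label{sec:index}

\begin{proposition}\label{prop:recognition}
Let $\kappa$ be a $\BB$-regular calibre of $\BB$, and let $\GG\subset\BB^\kappa$ be a full subcategory that is dense in $\BB$. If a large $\BB$-category $\I D$ is section-wise $\kappa$-accessible on $\GG$, then it is $\kappa$-accessible.
\end{proposition}
\begin{proof}
By Remark~\ref{rem:dense} and Theorem~\ref{thm:B}(3), $\I D$ has internal $\kappa$-filtered colimits. It is locally small, since each $\I D(A)$ is a small limit of locally small $\infty$-categories. The full subcategory $\I C\subset\I D$ spanned by the $\kappa$-compact objects of the $\I D(G)$, for $G\in\GG$, is therefore small~\cite[Lemma~4.7.5]{Mar}. A full subcategory that contains $\I C$ and is closed under internal $\kappa$-filtered colimits contains each $\I D(G)$, so it is all of $\I D$.

By Proposition~\ref{prop:doctrines}(4), it remains to show that a $\kappa$-compact object $c\in\I D(G)$ is $\I U_\kappa$-compact. By Theorem~\ref{thm:B}(4) and Remark~\ref{rem:dense}, it is enough to show that for every $s\colon H\to G$ in $\GG$ the functor
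\[
\map_{\I D}(s^*c,-)\colon\I D(H)\to\BB_{/H}
\]
preserves $\kappa$-filtered colimits. The functors of sections over $t\colon H'\to H$, with $H'\in\GG$, are jointly conservative and preserve $\kappa$-filtered colimits. Composing with one of them gives $\map_{\I D(H')}(t^*s^*c,t^*(-))$, which preserves $\kappa$-filtered colimits by assumption.
\end{proof}

\begin{example}\label{ex:successor}
Let $\kappa$ be an uncountable regular cardinal and let $\BB=\Fun(B(\mathbb Z/2),\Spc)$. Then $\kappa$ is $\BB$-regular~\cite[Remarks~2.2.2.4 and~2.2.2.6]{MW}. Let $L$ be the set of finitely supported sequences $\omega\to\kappa$, ordered lexicographically. Between any $x<y$ in $L$ there is a strictly increasing sequence of length $\kappa$, obtained by varying a sufficiently late entry of $x$. Order $L\times\{\pm1\}$ by declaring $(x,\epsilon)<(y,\delta)$ if and only if $x<y$. Changing the sign is an action of $\mathbb Z/2$, which defines a $\BB$-category $\I C$. Put $\I D=\IInd^\kappa(\I C)$.

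The underlying $\infty$-category of $\I D$ is the poset of $\kappa$-directed lower sets in $L\times\{\pm1\}$ \cite[Remark~2.3.1.2]{MW}, and $\I D(1)$ is its poset of fixed points. A lower set with a greatest element is not fixed. The other $\kappa$-directed lower sets have the form $M\times\{\pm1\}$ and are fixed. Thus $\I D(1)$ is the non-empty poset of $\kappa$-directed lower sets $M\subset L$ without a greatest element.

Given $x\in M$, choose $y>x$ in $M$. An increasing sequence of length $\kappa$ between $x$ and $y$ generates some $M'\in\I D(1)$ with $x\in M'\subsetneq M$. It follows that $M$ is the $\kappa$-directed union of the strictly smaller elements of $\I D(1)$. So $\I D(1)$ has no $\kappa$-compact objects, and it is not $\lambda$-accessible for any regular $\lambda\le\kappa$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\I D=\IInd^\kappa(\I C)$ and let $A$ be $\kappa$-compact. The subcategory $\I D(A)\subset\IPSh(\I C)(A)$ is closed under $\kappa$-filtered colimits, and the transition functors preserve them. The basic objects are $\kappa^+$-compact and form an essentially small subcategory. By Proposition~\ref{prop:basic}, $\I D(A)$ is $\kappa^+$-accessible, and its $\kappa^+$-compact objects are the retracts of basic ones. Transition functors between $\kappa$-compact contexts preserve basic objects by Lemma~\ref{lem:compact}. This proves~(1), which is optimal by Example~\ref{ex:successor}.

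Part~(2) is Proposition~\ref{prop:recognition} for $\GG=\BB^\kappa$. To see that its hypothesis is needed, form $\I J$ from the chain of Example~\ref{ex:cofinite}. Since $W=\varnothing$, Lemmas~\ref{lem:IndJ} and~\ref{lem:f} show that for $\kappa$-compact $A$ the small subcategory $\I J(A)\subset\IPSh(\I J)(A)$ is closed under $\kappa$-filtered colimits. All its objects are $\kappa$-compact, so $\I J$ is section-wise $\kappa$-accessible on $\BB^\kappa$. But the identity of $\I J$ is a $\I U_\kappa$-filtered diagram without a cocone, as there is no map from the final presheaf to a representable. Hence $\I J$ is not $\kappa$-accessible.
\end{proof}

\subsection{Arbitrary doctrines}\label{sec:unsound}
Our aim in this subsection is the following result.

\begin{proposition}\label{prop:unsound}
For every doctrine $\I U$ and every small $\BB$-category $\I C$, the $\BB$-category $\IInd^{\I U}(\I C)$ is section-wise accessible.
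\end{proposition}

Without soundness, $\I U$-filteredness is a condition on a large collection of diagrams. We first show that quantifying over such a collection does not destroy accessibility.

Call a full subcategory of a presentable $\infty$-category $\PP$ an \emph{inverter} if it consists of the objects at which a given natural transformation between accessible functors $\PP\to\PP'$ is invertible, where $\PP'$ is presentable. One can always arrange $\PP'=\Spc$, by composing with the coproduct of the functors corepresented by a set of generators. Taking coproducts also shows that inverters are closed under small intersections. They are closed under preimages along accessible functors. An inverter is accessible, and so is its inclusion~\cite[Proposition~5.4.6.6]{HTT}.

\begin{lemma}\label{lem:forall}
Let $p\colon\QQ\to\PP$ be a colimit-preserving functor between presentable $\infty$-categories that has a fully faithful left adjoint $l$. If $\EE\subset\QQ$ is an inverter, then so is the full subcategory of those $P\in\PP$ over which the entire fibre of $p$ lies in $\EE$.
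\end{lemma}
\begin{proof}
Choose $\lambda$ such that $\QQ$ is $\lambda$-accessible and $\EE$ is closed under $\lambda$-filtered colimits. For $K\in\QQ$ and $u\colon pK\to P$, the object $u_!K=K\sqcup_{lpK}lP$ lies over $P$. Suppose that $Q$ lies over $P$, and write it as a $\lambda$-filtered colimit of $\lambda$-compact objects $K_j$. For the induced maps $u_j\colon pK_j\to P$ we have
\[
\colim_j(u_j)_!K_j\simeq Q\sqcup_{lpQ}lP\simeq Q.
\]
So the fibre over $P$ lies in $\EE$ if and only if $u_!K\in\EE$ for all $\lambda$-compact $K$ and all $u\colon pK\to P$. It suffices to show that this condition defines an inverter for each fixed $K$.

The functor $u\mapsto u_!K$ is accessible on $\PP_{pK/}$. Hence there is a transformation $\theta\colon S\to S'$ of accessible functors $\PP_{pK/}\to\Spc$ that is invertible at $u$ precisely if $u_!K\in\EE$. Left Kan extension along the left fibration $q\colon\PP_{pK/}\to\PP$ is given by
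\[
(q_!S)(P)\simeq\colim_{u\in\map(pK,P)}S(u).
\]
A map of families of spaces is an equivalence if and only if it is one on total spaces. Thus $q_!\theta$ is invertible at $P$ precisely if $\theta$ is invertible at every $u\colon pK\to P$. Finally, $q_!S$ and $q_!S'$ are accessible: the accessible functors to $\Spc$ are the small colimits of corepresentables, and $q_!$ preserves colimits and corepresentables.
\end{proof}

\begin{lemma}\label{lem:commute}
Fix a small $\BB$-category $\I I$. The $\BB$-categories $\I J$ such that
\[
\colim_{\I J}\lim_{\I I}X\to\lim_{\I I}\colim_{\I J}X
\]
is an equivalence for every functor $X\colon\I J\times\I I\to\Univ$ form an inverter in $\Cat(\BB)$.
\end{lemma}
\begin{proof}
Let $\QQ$ be the $\infty$-category of pairs $(\I J,\I X)$ consisting of a small $\BB$-category $\I J$ and a left fibration $\I X\to\I J\times\I I$. Left fibrations form an accessible localisation of $\Fun(\Delta^1,\Cat(\BB))$ whose reflection does not change the codomain. So the codomain functor on left fibrations preserves colimits. The $\infty$-category $\QQ$ is its pullback along the colimit-preserving functor $-\times\I I$. Hence $\QQ$ is presentable and $p\colon(\I J,\I X)\mapsto\I J$ preserves colimits. The functor $\I J\mapsto(\I J,\varnothing)$ is a fully faithful left adjoint of $p$. By Lemma~\ref{lem:forall}, it suffices to exhibit the comparison map as a transformation of accessible functors on $\QQ$.

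On left fibrations, $\lim_{\I I}$ is the right adjoint of pullback along $\I J\times\I I\to\I J$, which is
\[
\Sec(\I X)=\I J\times_{\IFun(\I I,\I J\times\I I)}\IFun(\I I,\I X).
\]
The left fibration $\I X'\to\I I$ classified by $\colim_{\I J}X$ arises by factoring $\I X\to\I I$ into an initial functor and a left fibration. Its limit is the groupoid of sections $Y=1\times_{\IFun(\I I,\I I)}\IFun(\I I,\I X')$. Applying $\Sec$ to the unit $\I X\to\I J\times\I X'$ gives a map $\Sec(\I X)\to\I J\times Y$, whose transpose $\Sec(\I X)^\gp\to Y$ is the comparison map. All the operations used here are accessible functors of $(\I J,\I X)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unsound}]
Choose a small dense subcategory $\GG\subset\BB$. Equivalences are detected objectwise and locally. Hence a $\BB_{/A}$-category $\I J$ is $\I U$-filtered if and only if, for every $s\colon G\to A$ with $G\in\GG$ and every $\I I\in\I U(G)$, the $\BB_{/G}$-category $s^*\I J$ satisfies the condition of Lemma~\ref{lem:commute}. As $\I U$ is small, this is a small family of conditions, so it defines an inverter in $\Cat(\BB_{/A})$.

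By Proposition~\ref{prop:doctrines}(1), $\IInd^{\I U}(\I C)(A)$ is the preimage of this inverter under the accessible functor $F\mapsto\I C_{/F}$. It is therefore an inverter in $\IPSh(\I C)(A)$, and in particular accessible. The transition functors are restrictions of colimit-preserving functors to inverters, so they are accessible as well.
\end{proof}

\begin{remark}\label{rem:large}
If there are no measurable cardinals, Proposition~\ref{prop:unsound} fails for large internal classes, already for $\BB=\Spc$. We adapt an example of Casacuberta, Scevenels and Smith~\cite{CSS}. For infinite regular $\lambda$, let $Q_\lambda$ be the quotient of $\mathbb Z^\lambda$ by the sequences of bounded support, and let $\I U$ consist of all the spaces $BQ_\lambda$. A space $X$ is $\I U$-filtered if and only if $\Spc_{/X}\to\Spc$ preserves $\I U$-limits, that is, if and only if all the maps $X\to\map(BQ_\lambda,X)$ are equivalences. These spaces form $\IInd^{\I U}(1)$.

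By \L o\'s's theorem~\cite[\S~94]{Fuchs}, our hypothesis implies $\operatorname{Hom}(Q_\lambda,\mathbb Z)=0$. So $\IInd^{\I U}(1)$ contains $B(\mathbb Z^S)$ for every set $S$, but not $BQ_\lambda\simeq\colim_{\alpha<\lambda}B(\mathbb Z^{\lambda\setminus\alpha})$. It is thus not closed in $\Spc$ under $\lambda$-filtered colimits for any $\lambda$. Since its inclusion into $\Spc$ is corepresented by the point, it cannot be accessible.
\end{remark}

\subsection{Sketches}\label{sec:sketches}

\begin{definition}\label{def:sketch}
A \emph{sketch} is a small $\BB$-category $\I T$ together with a small family of cones and cocones in $\I T$ of small shape, the $j$-th of which is given in some context $A_j$. Its $\BB$-category of \emph{models} is the full subcategory of $\IFun(\I T,\Univ)$ whose objects in context $A$ are the functors that, over each $A\times A_j$, carry the $j$-th cone to a limit cone or the $j$-th cocone to a colimit cocone.
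\end{definition}

\begin{proposition}\label{prop:sketch}
The $\BB$-category of models of a sketch is section-wise accessible. If $\kappa$ is $\BB$-regular, every $\kappa$-accessible $\BB$-category is equivalent to the $\BB$-category of models of a sketch.
\end{proposition}
\begin{proof}
The comparison map attached to the $j$-th cone or cocone is a transformation of functors $\IFun(\I T,\Univ)(A)\to\BB_{/A\times A_j}$. These are composites of left and right adjoints between presentable $\infty$-categories, so they are accessible. The models in context $A$ thus form an inverter, and we conclude as in the proof of Proposition~\ref{prop:unsound}.

For the second claim, Lemma~\ref{lem:criterion} and Proposition~\ref{prop:doctrines}(3) show that $i_!$ identifies $\IInd^\kappa(\I C)$ with the full subcategory of those $M\colon\Chat^\op\to\Univ$ that are $\I U_\kappa$-continuous and for which the counit $i_!i^*M\to M$ is an equivalence. Let $\I T=\Chat^\op$. In every $\kappa$-compact context $A$, we distinguish the limit cones of all diagrams with shape in $\I U_\kappa(A)$, and for every $x\in\I T(A)$ the canonical cocone with vertex $x$ under $\I C^\op\times_{\I T}\I T_{/x}\to\I T$. Up to equivalence this is a small family. The cones express the first condition on $M$. The cocones express the second, by the pointwise formula for left Kan extensions~\cite[Remark~6.3.6]{MWc}.
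\end{proof}

\subsection{The characterisation of accessibility}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Proposition~\ref{prop:unsound} gives $(2)\Rightarrow(5)$, and Proposition~\ref{prop:sketch} gives $(3)\Rightarrow(4)\Rightarrow(5)$.

Assume~(5), and choose a small dense full subcategory $\GG\subset\BB$. For any accessible functor between accessible $\infty$-categories, there is a regular $\lambda$ such that for all regular $\kappa\gg\lambda$ both $\infty$-categories are $\kappa$-accessible and the functor preserves $\kappa$-filtered colimits and $\kappa$-compact objects~\cite[Proposition~5.4.2.11, Remark~5.4.2.13]{HTT}. As $\GG$ is small, a single $\lambda$ works for all transition functors of $\I D$ along maps in $\GG$. By Proposition~\ref{prop:cardinals} and Lemma~\ref{lem:large}, we can enlarge $\lambda$ so that every regular $\kappa\gg\lambda$ is a $\BB$-regular calibre with $\GG\subset\BB^\kappa$. Proposition~\ref{prop:recognition} now gives~(3).

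Finally, let $f$ be a functor between accessible $\BB$-categories. If $f$ is $\IFilt_{\I U}$-cocontinuous for a doctrine $\I U$, choose a $\BB$-regular $\kappa$ with $\I U\subset\I U_\kappa$. Then $f$ preserves constant $\kappa$-filtered colimits by Proposition~\ref{prop:cardinals}(2), so it is section-wise accessible. Conversely, suppose that $f$ is section-wise accessible. By~(3), there is a $\BB$-regular calibre $\kappa$ such that both $\BB$-categories are $\kappa$-accessible and $f(G)$ preserves $\kappa$-filtered colimits for all $G\in\GG$. By Remark~\ref{rem:dense} and Theorem~\ref{thm:B}(4), $f$ is accessible.
\end{proof}

\begin{remark}\label{rem:transition}
In condition~(5) it is not enough that all the $\I D(A)$ are accessible, or even presentable. Let $\BB=\Fun(\Delta^1,\Spc)$. A functor $\varphi\colon\CC\to\DD$ defines a $\BB$-category with
\[
\I D(A_1\to A_0)=\Fun(A_1,\CC)\times_{\Fun(A_1,\DD)}\Fun(A_0,\DD),
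\]
and $\varphi$ is one of its transition functors. Let $\varphi$ be the covariant power set functor from sets to posets, which is not accessible. It is faithful and full on isomorphisms. So the displayed $\infty$-category is the presentable $\infty$-category $\Fun(A',\CC)\times\Fun(A'',\DD)$, where $A'\subset A_0$ is the image of $A_1$ and $A''$ is its complement.
\end{remark}

We finish with the applications announced in the introduction.

\begin{corollary}\label{cor:closure}
\leavevmode
\begin{enumerate}
\item The limit of a small diagram of accessible $\BB$-categories and accessible functors is accessible, and so are its projections.
\item If $\I D$ is accessible and $\I K$ is small, then $\IFun(\I K,\I D)$ is accessible.
\item If $f_*\colon\BB\to\mathcal A$ is a geometric morphism and $\I D$ is an accessible $\BB$-category, then $f_*\I D$ is an accessible $\mathcal A$-category.
\item Left and right adjoints between accessible $\BB$-categories are accessible.
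\item A small $\BB$-category $\I C$ is accessible if and only if every $\I C(A)$ is idempotent complete.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:A}, all claims can be checked section-wise. Then~(1) is~\cite[Proposition~5.4.7.3]{HTT} and~(4) is~\cite[Proposition~5.4.7.7]{HTT}. For~(2), write $\IFun(\I K,\I D)$ as the end of the $\BB$-categories $\Fun(\Delta^n,\I D(\I K_m\times-))$ and apply~(1) and~\cite[Proposition~5.4.4.3]{HTT}. Claim~(3) follows from $f_*\I D\simeq\I D(f^*(-))$. For~(5), a small $\infty$-category $\CC$ is accessible precisely if it is idempotent complete, and then $\CC\simeq\Ind_\lambda(\CC)$ for all large $\lambda$ \cite[\S~5.4.3]{HTT}. Every functor between two such $\infty$-categories is therefore accessible.
\end{proof}

\begin{corollary}\label{cor:presentable}
The following conditions on a large $\BB$-category $\I D$ are equivalent:
\begin{enumerate}
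\item $\I D$ is presentable;
\item $\I D$ is cocomplete and satisfies one of the conditions of Theorem~\ref{thm:A};
\item $\I D$ is complete and satisfies one of the conditions of Theorem~\ref{thm:A}.
\end{enumerate}
\end{corollary}
\begin{proof}
Presentable $\BB$-categories are the accessible and cocomplete ones, and they are complete~\cite[Theorem~2.4.2.5, Corollary~2.4.2.6]{MW}. By Theorem~\ref{thm:A}, it remains to show that a complete and section-wise accessible $\I D$ is cocomplete.

Write $\I D(A)\simeq\Ind_\lambda(\CC)$. Its inclusion into $\PSh(\CC)$ preserves limits and, being accessible, satisfies the solution set condition. It thus has a left adjoint by the general adjoint functor theorem~\cite{NRS}, so $\I D(A)$ is presentable. Completeness of $\I D$ means that the transition functors preserve limits and have right adjoints satisfying base change. In particular they preserve colimits, and they have left adjoints by~\cite[Corollary~5.5.2.9]{HTT}. Base change for the left adjoints follows from base change for the right adjoints by transposition. So $\I D$ is cocomplete by~\cite[Corollary~5.4.7]{MWc}.
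\end{proof}

\end{document}
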